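\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\def\tp{\mathrm{tp}}
\def\acl{\mathrm{acl}}
\def\RM{\mathrm{RM}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Unimodularity via Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Garc\'ia and Wagner that unimodularity, functional unimodularity and unimodularity of all strongly minimal types are equivalent in a non-multidimensional theory with strongly minimal dimensions. The quotient of two multiplicities is regarded as an invariant of an automorphism. It is shown to be multiplicative in towers, and is then computed by induction on Morley rank.
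\end{abstract}
\maketitle

\section*{Introduction}
Hrushovski \cite{Hru} introduced unimodularity as a condition on multiplicities which forces a strongly minimal set to be locally modular. Kestner and Pillay \cite{KP} drew attention to the difference between this condition and its analogue for definable finite-to-one functions, known as functional unimodularity. Garc\'ia and Wagner \cite[Theorem 3.14]{GW} then proved that in a non-multidimensional theory whose dimensions are associated to strongly minimal types, each of the two is equivalent to unimodularity of all strongly minimal types. This applies to uncountably categorical theories and to groups of finite Morley rank.

The hard part is the passage from strongly minimal types to arbitrary ones. The proof in \cite{GW}, the only one we know of, treats in turn free products, free powers, almost internal types and analysable types. The last step uses the levels of an analysis, a canonical base argument, and the comparison of two conjugate types with a third one over several sets of parameters.

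We shall need none of these steps. Given interalgebraic tuples $a$ and $b$ of the same type, we keep track of an automorphism $\sigma$ with $\sigma(a)=b$. After adding parameters, $\acl(a)$ contains a realization $c$ of a strongly minimal type fixed by $\sigma$. If $(c,\sigma(c),\dots,\sigma^{n-1}(c))$ is the longest independent initial segment of its orbit, then applying $\sigma$ to this tuple exchanges a single element. So the definition of unimodularity applies directly, and over this tuple $a$ has smaller rank.

The viewpoint is borrowed from two sources. Our invariant $\Delta_\sigma$ is a form of the modular function of a locally compact group, from which unimodularity takes its name \cite{Hru}. It is also the analogue of the quotient of the inverse limit degree by the limit degree of a difference field extension. There, multiplicativity in towers and the use of orbit segments are classical \cite{Co}; for invariance under interalgebraicity and the link with the modular function see Chatzidakis and Hrushovski \cite[1.3, 1.4 and 2.2]{CH}.

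Section 1 contains the tower formula. Section 2 treats the two implications involving functional unimodularity, by shortened versions of arguments from \cite{GW}. In Section 3 we carry out the induction and deduce the main result, Theorem \ref{main}. Its proof uses no result of \cite{GW}. Apart from basic forking and Morley rank, for which see \cite{Pi}, we only quote that the theories in question are totally transcendental (Fact \ref{tt}), as does the original proof.

Throughout, $T=T^{eq}$ is a complete stable theory. Tuples $a,b,c,\dots$ are finite, sets of parameters and sets of types are small, and automorphisms are those of the monster model unless specified otherwise. The non-forking extension of a stationary type $p$ to $A$ is $p|A$. For $a\in\acl(A)$ we write $m(a/A)$ for the number of $A$-conjugates of $a$; thus $m(ab/A)=m(a/Ab)\,m(b/A)$ for $a,b\in\acl(A)$.

\section{Multiplicities}
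\begin{defn}[Ratio] For tuples $a$ and $b$ interalgebraic over $A$, put
$$\delta_A(a,b)=\frac{m(a/Ab)}{m(b/Aa)}.$$
\end{defn}
In the language of \cite{GW}, this is the ratio of the correspondence $\tp(b,a/A)$. Note that $\delta_A(ae,be)=\delta_{Ae}(a,b)$ whenever $a$ and $b$ are interalgebraic over $Ae$.

\begin{lemma}\label{basic} Let $a$, $b$ and $c$ be interalgebraic over $A$.
\begin{enumerate}
\item $\delta_A(a,c)=\delta_A(a,b)\,\delta_A(b,c)$.
\item If $A=\acl(A)\subseteq B$ and $a\ind_AB$, then $\delta_B(a,b)=\delta_A(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $e=abc$. Multiplying numerator and denominator by $m(e/Aab)$ gives $\delta_A(a,b)=m(e/Ab)/m(e/Aa)$. The same holds for the other two pairs, and the product telescopes.

(2) If $b'\equiv_{Aa}b$, then $ab$ and $ab'$ lie in $\acl(Aa)$, so both are independent of $B$ over $A$. By stationarity $ab'\equiv_Bab$. Hence $m(b/Ba)=m(b/Aa)$, and symmetrically $m(a/Bb)=m(a/Ab)$.
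\end{proof}

\begin{defn}[Modulus] An automorphism $\sigma$ \emph{normalizes $a$ over $A$} if $\sigma(A)=A$ and $\sigma(a)$ is interalgebraic with $a$ over $A$. Its \emph{modulus} is then
$$\Delta_\sigma(a/A)=\delta_A(a,\sigma(a)).$$
\end{defn}
It is important for the induction that $\sigma$ need only fix $A$ setwise.

\begin{prop}\label{tower} Suppose $\sigma$ normalizes both $a$ and $c$ over $A$, where $c\in\acl(Aa)$ and $\RM(a/A)<\infty$. Then $\sigma$ normalizes $a$ over $B=\acl(Ac)$, and
$$\Delta_\sigma(a/A)=\Delta_\sigma(a/B)\,\Delta_\sigma(c/A).$$
In particular, taking $c$ empty, $\Delta_\sigma(a/A)=\Delta_\sigma(a/\acl(A))$.
\end{prop}
\begin{proof}
The first assertion is clear. If $a'$ is interalgebraic with $a$ over $A$, then
$$\Delta_\sigma(a'/A)=\delta_A(a',a)\,\Delta_\sigma(a/A)\,\delta_A(\sigma(a),\sigma(a'))=\Delta_\sigma(a/A),$$
since $\delta_A(\sigma(a),\sigma(a'))=\delta_A(a,a')$. Thus the modulus of a tuple depends only on its algebraic closure over $A$, and we are free to enlarge $c$ within $B$. Adding the parameters of a formula of least Morley rank and degree in $\tp(a/B)$, we may assume that $\tp(a/Ac)$ is stationary. Put $b=\sigma(a)$ and $d=\sigma(c)$; then $\tp(b/Ad)$ is stationary as well.

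Choose a tuple $e$ in $B$ containing $c$, $d$ and the parameters from $B$ of formulas isolating $\tp(a/Bb)$ and $\tp(b/Ba)$. Then $\delta_A(ae,be)=\delta_B(a,b)$. As $\tp(a/Ac)$ has only one extension to $B$, all $Ac$-conjugates of $e$ are conjugate over $Aac$. Therefore
$$\delta_A(ae,ac)=m(e/Aac)=m(e/Ac)=\delta_A(e,c),$$
and likewise $\delta_A(be,bd)=\delta_A(e,d)$. By Lemma \ref{basic}(1),
\begin{align*}
\Delta_\sigma(a/A)=\delta_A(ac,bd)&=\delta_A(ac,ae)\,\delta_A(ae,be)\,\delta_A(be,bd)\\
&=\delta_A(c,e)\,\delta_B(a,b)\,\delta_A(e,d)=\delta_B(a,b)\,\delta_A(c,d).\qedhere
\end{align*}
\end{proof}

\section{Unimodularity and definable functions}
We recall the three notions to be compared. A map is \emph{$k$-to-$1$} if every point of its target has exactly $k$ preimages, where $k$ is a positive integer.

\begin{defn}[Unimodularity]\
\begin{enumerate}
\item $T$ is \emph{unimodular} if $\delta_A(a,b)=1$ whenever $a\equiv_Ab$ are interalgebraic over $A$.
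\item $T$ is \emph{functionally unimodular} if $k=\ell$ whenever there are a $k$-to-$1$ and an $\ell$-to-$1$ definable map $X\to Y$, for non-empty definable sets $X$ and $Y$.
\item A stationary type $p$ is \emph{unimodular} if $\delta_A(a,b)=1$ whenever $A\supseteq\mathrm{dom}(p)$ and $a,b\models p|A$ are interalgebraic over $A$.
\end{enumerate}
\end{defn}

The first implication is a weighted count of the types of maximal rank, as in \cite{Hru} and \cite[Theorem 1.9]{GW}.

\begin{prop}\label{count} If $T$ is totally transcendental and unimodular, it is functionally unimodular.
\end{prop}
\begin{proof}
Let $f,g:X\to Y$ be $k$-to-$1$ and $\ell$-to-$1$, with everything defined over $A$. Fix $b_0\in Y$ of maximal Morley rank over $A$. Let $S$ be the set of types $\tp(a/A)$ with $a$ in $X$ or in $Y$ and interalgebraic with $b_0$ over $A$, and give such a type the weight $\delta_A(a,b_0)$. This does not depend on the choice of $a$, by unimodularity and Lemma \ref{basic}(1). All types in $S$ have rank $\RM(Y)=\RM(X)$, so $S$ is finite. Let $\mu(X)$ and $\mu(Y)$ be the total weights of the types of $S$ in $X$ and in $Y$. Then $\mu(Y)>0$.

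A type in $X$ belongs to $S$ if and only if its image under $f$ does. Given $q=\tp(b/A)\in S$ with $b\in Y$, the types with image $q$ correspond bijectively to the $Ab$-conjugacy classes in $f^{-1}(b)$. By Lemma \ref{basic}(1), the weight of the type of $a\in f^{-1}(b)$ is that of $q$ multiplied by $\delta_A(a,b)=m(a/Ab)$, the size of the class of $a$. These sizes add up to $k$, so $\mu(X)=k\,\mu(Y)$. In the same way $\mu(X)=\ell\,\mu(Y)$, whence $k=\ell$.
\end{proof}

For the second implication we must get rid of finitely many exceptional fibres. The idea of taking copies and adjusting finitely many points comes from \cite[Proposition 2.4]{GW}; counting points with signs removes the case distinction made there.

\begin{prop}\label{minimal} If $T$ is functionally unimodular, every strongly minimal type is unimodular.
\end{prop}
\begin{proof}
Let $Y$ be a strongly minimal set defined over $A$, and let $a,b\in Y\setminus\acl(A)$ be interalgebraic over $A$. Put $k=m(b/Aa)$ and $\ell=m(a/Ab)$, and suppose for a contradiction that, say, $k>\ell$. Choose an $A$-definable $X\subseteq Y^2$ containing $(a,b)$ such that $X(a,y)$ isolates $\tp(b/Aa)$ and $X(x,b)$ isolates $\tp(a/Ab)$. Let $f,g:X\to Y$ be the two projections. Remove from $X$ all $f$-fibres of size $>k$ and all $g$-fibres of size $>\ell$; this removes no $A$-conjugate of $(a,b)$. Now all fibres are finite, and by strong minimality all but finitely many have size $k$ for $f$, and size $\ell$ for $g$.

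For an infinite definable set $Z$ and $t\in\mathbb Z$, let $Z+t$ be $Z$ with $t$ new points added, or with $-t$ points deleted if $t<0$. Up to definable bijection the choice of points is irrelevant, and $(Z+t)+t'=Z+(t+t')$. Replacing each exceptional fibre by one of the right size, we obtain integers $r$ and $s$, a $k$-to-$1$ map $X+r\to Y$, and an $\ell$-to-$1$ map $X+s\to Y$. Take $n$ disjoint copies of each map, and then add $t$ points to the target together with their fibres (or delete $-t$ of them). This yields definable maps
$$nX+(nr+kt)\to nY+t\qquad\text{and}\qquad nX+(ns+\ell t)\to nY+t$$
which are $k$-to-$1$ and $\ell$-to-$1$, respectively. For $n=k-\ell$ and $t=s-r$ their domains agree, contradicting functional unimodularity.
\end{proof}

\section{From minimal types to arbitrary types}
Let $P$ be a set of stationary types of Lascar rank $1$, for instance strongly minimal ones.

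\begin{defn} A complete type is \emph{controlled by $P$} if it has ordinal Morley rank and each of its non-algebraic complete extensions is non-orthogonal to a type in $P$.
\end{defn}
This property clearly passes to extensions.

\begin{theorem}\label{modulus} Suppose that the types in $P$ are unimodular, and that their domains are contained in $A$ and fixed pointwise by $\sigma$. If $\sigma$ normalizes $a$ over $A$ and $\tp(a/A)$ is controlled by $P$, then $\Delta_\sigma(a/A)=1$.
\end{theorem}
\begin{proof}
We use induction on $\RM(a/A)$, for all $\sigma$ and $A$ at once. By Proposition \ref{tower} we may assume $A=\acl(A)$. If $a\in A$ there is nothing to show. Otherwise, non-orthogonality provides $p\in P$, a set $B\supseteq A$ with $a\ind_AB$, and some $c\models p|B$ which forks with $a$ over $B$. As $p$ has rank $1$, we have $c\in\acl(Ba)$.

Let us first reduce to the case $B=A$. Take a strongly $|A|^+$-homogeneous model $N\supseteq B$ with $a\ind_BN$. Then $a\ind_AN$ and $c\models p|N$, and $\sigma{\restriction_A}$ extends to an automorphism $\tau$ of $N$. Now $\tau$ maps $\tp(a/N)$ to the unique non-forking extension of $\tp(\sigma(a)/A)$ to $N$. This is $\tp(\sigma(a)/N)$, because $\sigma(a)\in\acl(Aa)$. So $\tau$ extends to an automorphism $\sigma'$ of the monster model with $\sigma'(a)=\sigma(a)$, and $\Delta_{\sigma'}(a/N)=\Delta_\sigma(a/A)$ by Lemma \ref{basic}(2). Replacing $\sigma$ and $A$ by $\sigma'$ and $N$ preserves the hypotheses and the rank. We may thus assume that $c\in\acl(Aa)$ realizes $p|A$.

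Every $c_i=\sigma^i(c)$ lies in $\acl(Aa)$ and realizes $p|A$, since $\sigma$ preserves both. If $c_i\notin\acl(Ac_0\dots c_{i-1})$, then $a$ forks with $c_i$ over $Ac_0\dots c_{i-1}$, and its Morley rank drops. Hence there is a least $n\ge1$ with $c_n\in\acl(Ac_0\dots c_{n-1})$. Put
$$e=(c_1,\dots,c_{n-1})\qquad\text{and}\qquad d=c_0e,\qquad\text{so that}\qquad\sigma(d)=ec_n.$$
The sequence $d$ is independent over $A$, and therefore so is $\sigma(d)$. Thus $c_0$ and $c_n$ both realize $p|Ae$, and by exchange they are interalgebraic over $Ae$. It follows that $\sigma$ normalizes $d$ over $A$, and unimodularity of $p$ gives
$$\Delta_\sigma(d/A)=\delta_{Ae}(c_0,c_n)=1.$$
Finally $\RM(a/\acl(Ad))<\RM(a/A)$, so by Proposition \ref{tower} and the inductive hypothesis
\[\Delta_\sigma(a/A)=\Delta_\sigma(a/\acl(Ad))\,\Delta_\sigma(d/A)=1.\qedhere\]
\end{proof}

\begin{cor}\label{controlled} Suppose the types in $P$ are unimodular, $A$ is arbitrary, and $\tp(a/A)$ is controlled by $P$. If $b\equiv_Aa$ is interalgebraic with $a$ over $A$, then $\delta_A(a,b)=1$.
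\end{cor}
\begin{proof}
Let $\sigma$ fix $A$ pointwise and map $a$ to $b$. It permutes the finitely many extensions of $\tp(a/A)$ to $\bar A=\acl(A)$, so there is $n\ge1$ such that $a'=\sigma^n(a)$ satisfies $a'\equiv_{\bar A}a$. By Lemma \ref{basic}(1), and Proposition \ref{tower} applied to $\sigma^n$,
$$\delta_A(a,b)^n=\delta_A(a,a')=\delta_{\bar A}(a,a').$$
Let $B\supseteq\bar A$ contain the domains of the types in $P$. To compute the last term we may conjugate $aa'$ over $\bar A$, and assume $aa'\ind_{\bar A}B$. Then $a'=\tau(a)$ for some $\tau$ fixing $B$ pointwise, and $\delta_{\bar A}(a,a')=\Delta_\tau(a/B)=1$ by Lemma \ref{basic}(2) and Theorem~\ref{modulus}.
\end{proof}

Recall that $T$ is \emph{non-multidimensional with dimensions associated to strongly minimal types} if there is a set $P$ of strongly minimal types such that every non-algebraic type is non-orthogonal to a member of $P$. We use the following fact in the same form as \cite{GW}.

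\begin{fact}[{\cite[Corollaire 2.14]{Po}}]\label{tt} A non-multidimensional theory with dimensions associated to strongly minimal types is totally transcendental.
\end{fact}

\begin{theorem}[Garc\'ia--Wagner]\label{main} For a non-multidimensional theory $T$ with dimensions associated to strongly minimal types, the following conditions are equivalent:
\begin{enumerate}
\item $T$ is unimodular.
\item $T$ is functionally unimodular.
\item Every strongly minimal type is unimodular.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$: Apply Fact \ref{tt} and Proposition \ref{count}.

$(2)\Rightarrow(3)$: This is Proposition \ref{minimal}.

$(3)\Rightarrow(1)$: Let $P$ be a set of strongly minimal types as above. By Fact \ref{tt} every complete type is controlled by $P$, so Corollary \ref{controlled} applies.
\end{proof}

\section{Further remarks}
Corollary \ref{controlled} also covers the local result \cite[Theorem 3.13]{GW}, that a stationary type analysable in a set $P$ of unimodular strongly minimal types is unimodular. Such a type has ordinal Morley rank, as is deduced from \cite{Po} at the start of the proof given there. Its non-algebraic extensions are again $P$-analysable, hence non-orthogonal to a type in $P$. So the type and all its non-forking extensions are controlled by $P$.

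The proof of Proposition \ref{count} works unchanged for relatively definable maps between type-definable sets, since a partial type has only finitely many completions of maximal Morley rank. Functional unimodularity for types can therefore be added to the list in Theorem \ref{main}.

Apart from Fact \ref{tt}, boundedness of the number of dimensions is used just once: it allows us to choose an automorphism fixing all of them, so that the orbit of $c$ stays inside one minimal type. In the multidimensional counterexample \cite[Example 3.12]{GW} the relevant automorphism moves a dimension along an infinite orbit.

\end{document}
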